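\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\M}{\mathrm M}
\newcommand{\N}{\mathrm N}
\newcommand{\nr}{\mathrm{nr}}
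\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\vol}{\mathrm{vol}}

\title{Arbitrary orders, principal polarizations and class numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11G10, 11R52, 14K02}
\keywords{Abelian variety, polarization, quaternion order, class number}

\begin{document}

\begin{abstract}
We give a class number formula for the number $\pi_0(A)$ of isomorphism classes of principal polarizations on an abelian variety whose endomorphism ring is an arbitrary order in a totally indefinite quaternion division algebra. There is no condition on the centre, on the dimension or on the ground field. This removes the hypotheses from a theorem of Rotger. The formula is put in closed form for all complex abelian surfaces with quaternionic multiplication. We also estimate $\pi_0(A)$ for every principally polarized abelian variety in terms of the discriminant of a lattice of Rosati-skew endomorphisms. For simple varieties the upper and lower bounds agree up to an arbitrarily small power of this discriminant.
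\end{abstract}

\maketitle

\section{\bfseries Introduction}

Up to automorphisms, an abelian variety $A$ has finitely many principal polarizations \cite{NN}. Their number $\pi_0(A)$ is bounded in terms of $\dim A$ when $\End(A)$ is commutative (cf.\ Lange \cite{La}). Otherwise class numbers appear, as Hayashida \cite{Ha} and Ibukiyama, Katsura and Oort \cite{IKO} found for products of elliptic curves.

For simple varieties the basic result is due to Rotger \cite[Theorem 1.1]{Ro}. Let $F$ be a totally real field of degree $n$ with ring of integers $R_F$, and let $B$ be a totally indefinite quaternion division algebra over $F$. Suppose that $A/\C$ has dimension $2n$, that $\End(A)$ is a maximal order of $B$ whose discriminant is prime to the different $\vartheta$ of $F$, and that $F$ has narrow class number one. Then $\pi_0(A)=\frac12\sum h(S)$, summed over the orders $S\supseteq R_F[\sqrt{-D}]$, where $D$ is a totally positive generator of the discriminant. Theorem 7.1 of the same paper allows other fields $F$. It keeps the remaining hypotheses, and its sum runs over orders selected by a global ampleness condition.

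For surfaces this was developed further by Lin and Yang \cite{LY}, and for Eichler orders of square-free level by Guo and Yang \cite{GY}. Kani and Kir \cite{KK} count polarizations on CM product surfaces. Related counts over finite fields are in \cite{Ho,LT}, and a general mass formula is in \cite{Yu}. I know of no formula or uniform estimate for $\pi_0(A)$ that covers arbitrary noncommutative endomorphism rings.

Our first result treats every $A$ with $\End(A)\otimes\Q=B$. Thus $\cO=\End(A)$ is any $\Z$-order, and its centre $R$ is any order of $F$. Write $R_+^*$ for the totally positive units and $h_+(R)$ for the narrow class number of $R$. A subscript $p$ denotes tensor product with $\Z_p$.

The group $\NS(A)$ can be identified with a lattice of pure quaternions. For totally positive $d\in F$, let $P_p(d)$ be the set of elements of $\NS(A)_p$ of reduced norm $d$ and of degree prime to $p$. The norm one group $\cO_p^1$ acts on it by conjugation. We call $d$ \emph{admissible} if no $P_p(d)$ is empty. In Section \ref{count} we attach to an admissible $d$ and to $\nu\in P_2(d)$ an order $S_\nu$ of $F(\sqrt{-d})$, defined by its completions, and a number $\sigma(\nu)\in\{0,\pm1\}$, defined by Hilbert symbols.

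Put $\kappa=2$ if $\cO$ has a unit of reduced norm $-1$, and $\kappa=1$ otherwise. Let $r$ be the number of primes $\fp\nmid2$ of $R$ such that $\cO_\fp$ modulo its radical is commutative and is acted on nontrivially by the Rosati involution of a polarization of degree prime to $\fp$.

\begin{theorem}\label{main}
Let $A$ be an abelian variety, of any dimension and over any field, whose endomorphism ring is an order $\cO$ of $B$.
\begin{enumerate}
\item With $\N$ denoting the norm from $F(\sqrt{-d})$ to $F$,
$$
\pi_0(A)=\frac{2^r}{\kappa\,h_+(R)}\sum_d\ \sum_{\nu\in P_2(d)/\cO_2^1}
\bigl(1+\sigma(\nu)\bigr)\,\frac{[R_+^*:\N S_\nu^*]}{[R_2^*:\N S_{\nu,2}^*]}\,h(S_\nu),
$$
where $d$ runs over the admissible elements modulo squares of reduced norms of units of $\cO$. The outer sum has at most $2^{n-1}$ terms. The orbit of $\nu$ is determined by $\nu$ modulo $8$, so the inner sum has at most $8^{3n}$ terms.
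\item $A$ is principally polarizable if and only if $\sigma(\nu)\neq-1$ for some pair $(d,\nu)$. If $n$ is odd, the terms $\sigma(\nu)$ may be deleted from the formula, and $A$ is principally polarizable if and only if an admissible element exists.
\end{enumerate}
\end{theorem}

In this generality the prime $2$ enters through a bounded set of orbits, which we do not list. We evaluate the sum in the two situations considered in \cite[Theorem 1.1]{Ro}.

\begin{theorem}\label{hered}
Let $A/\C$ have dimension $2n$, and let $\cO=\End(A)$ be a hereditary order of $B$ of reduced discriminant $\cD$. Write $H_1(A,\Z)$ as a left $\cO$-ideal $I$, and put $\fc=\vartheta\,\nr(I)$. Then $A$ is principally polarizable if and only if $\fc^2\cD$ has a totally positive generator, and
$$
\pi_0(A)=\frac1{2h(F)}\sum_D\sum_S h(S).
$$
Here $D$ runs over these generators modulo $R_F^{*2}$, and $S$ over the orders of $F(\sqrt{-D})$ containing $R_F+\fc^{-1}\sqrt{-D}$.
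\end{theorem}

When $h(F)>1$ this also corrects the existence criterion of \cite{Ro}; see Remark \ref{correction}.

\begin{theorem}\label{surf}
Let $A/\C$ be an abelian surface such that $\cO=\End(A)$ is an order of reduced discriminant $D$ in a quaternion division algebra. Then $A$ is principally polarizable if and only if its intersection form represents $2$ over every $\Z_p$. In that case
$$
\pi_0(A)=\frac1\kappa\cdot
\begin{cases}
h(-4D)+h(-D)&\text{if }D\equiv3\bmod4,\\[2pt]
\dfrac{m}{4\iota}\,h(-D)&\text{if all intersection numbers on $A$ are even},\\[6pt]
h(-4D)&\text{otherwise},
\end{cases}
$$
where $\iota=[\Z_2^*:\nr(\cO_2^*)]$ and $m=\#\{x\in\NS(A)/4\NS(A):(x\cdot x)\equiv2\bmod16\}$.
\end{theorem}

The passage from local to global orbits follows Kneser's method for representations by indefinite quadratic forms \cite{Kn1}, and $\sigma$ is an instance of spinor selectivity (cf.\ \cite{XY}). The new point is Proposition \ref{local}: however singular the order is, each odd prime of its centre contributes just one or two orbits.

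Our second main result concerns all endomorphism algebras. Let $(A,\lambda)$ be principally polarized. Let $\fh$ be the lattice of endomorphisms that are skew for the Rosati involution, have reduced trace zero over the centre, and vanish in every totally definite quaternion factor of $\End(A)\otimes\Q$. Let $\delta$ and $\Delta$ be the absolute discriminants of $\fh$ and of $\End(A)$ for the form $\Tr(xy)$, where $\Tr$ is the trace of the regular representation. We put $\delta=1$ if $\fh=0$.

If $A$ is simple, let $R$ be the ring of totally real central endomorphisms, and let $t(A)$ be the number of primes $\fp\nmid2$ of $R$ for which $\End(A)/\fp\End(A)$ is not semisimple.

\begin{theorem}\label{growth}
Let $(A,\lambda)$ be a principally polarized abelian variety of dimension $g$ over any field, and let $\varepsilon>0$.
\begin{enumerate}
\item There is a constant $C=C(g)$ such that
$$
\delta^{1/2-\varepsilon}\ll\pi_0(A)\ll C^{\omega(\Delta)}\delta^{1/2+\varepsilon},
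$$
where $\omega(\Delta)$ is the number of prime factors of $\Delta$.
\item If $A$ is simple and $\End(A)\otimes\Q$ is neither a field nor a totally definite quaternion algebra, then
$$
2^{t(A)}\delta^{1/2-\varepsilon}\ll\pi_0(A)\ll2^{t(A)}\delta^{1/2+\varepsilon}.
$$
For the remaining simple varieties, $\pi_0(A)\ll1$.
\end{enumerate}
The implied constants depend only on $g$ and $\varepsilon$.
\end{theorem}

In the situation of Theorem \ref{hered} one has $\delta=4^nD_F\,\N_{F/\Q}(\cD)$, where $D_F$ is the discriminant of $F$. So we recover \cite[Theorem 8.1]{Ro}, now uniformly in $F$. As there, the Brauer--Siegel theorem makes the constants ineffective.

\begin{corollary}\label{finite}
Fix $g$ and $N$. Only finitely many rings of Schur index at least $3$ occur as $\End(A)$ for a simple $A$ of dimension $g$ with $1\le\pi_0(A)\le N$. If $g$ is odd and the ground field is $\C$, only finitely many noncommutative rings occur.
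\end{corollary}

Thus the growth expected in \cite[Conjecture 1.4]{Ro} takes place along \emph{every} sequence of simple principally polarized complex varieties of fixed odd dimension with distinct noncommutative endomorphism rings.

\section{\bfseries Polarizations and their genera}\label{genera}

In this section $A$ is arbitrary, $\cO=\End(A)$ and $B=\cO\otimes\Q$. All homomorphisms are defined over the ground field. We write $\nr$ and $\tr$ for the reduced norm and trace from $B$ to its centre. By $\NS(A)$ we mean the group of symmetric homomorphisms $A\to\hat A$; over an algebraically closed field it is the N\'eron--Severi group. The group $B^*$ acts on $\NS(A)\otimes\Q$ by $\alpha^*\lambda=\hat\alpha\lambda\alpha$.

Call $\nu\in\NS(A)_p$ \emph{principal} if its degree is a $p$-adic unit. Such a $\nu$ is congruent modulo $p$ to an isogeny of degree prime to $p$, so it generates $\mathrm{Hom}(A,\hat A)_p$ over $\cO_p$. Hence $x^\dagger=\nu^{-1}\hat x\nu$ is an involution of $\cO_p$, and
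$$
\NS(A)_p=\{\nu u:u=u^\dagger\in\cO_p\},\qquad\alpha^*(\nu u)=\nu\,\alpha^\dagger u\alpha .
$$
The element $\nu u$ is principal exactly when $u$ is a unit. The same holds over $\Z$ for a principal polarization $\lambda$. In that case $\dagger$ is positive, and $\lambda u$ is a polarization exactly when $u$ has positive eigenvalues \cite[\S21]{Mu}.

Let $G$ be the algebraic group over $\Q$ of elements of $B$ that have reduced norm $1$ and are equal to $1$ in each totally definite quaternion factor. Let $\fg\subset B$ be its Lie algebra. Put
$$
\Gamma=G(\Q)\cap\cO^*,\qquad K_p=G(\Q_p)\cap\cO_p^*,\qquad K=\prod_pK_p.
$$
The group $G$ is simply connected and has no compact real factor. So $G(\Q)$ is dense in $G(\A_f)$ by strong approximation \cite[Theorem 7.12]{PR}.

The stabilizer of a principal polarization $\lambda$ is $H=\{x\in G:x^\dagger x=1\}$. It is a product of Weil restrictions of special orthogonal, symplectic and special unitary groups. It is connected, and $H(\R)$ is compact.

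\begin{definition}
Two principal polarizations lie in the same \emph{genus} if they are equivalent under $G(\Q)$ and under every $K_p$. We write $h(\lambda)$ for the number of $\Gamma$-orbits in the genus of $\lambda$.
\end{definition}

\begin{lemma}\label{genus}
$h(\lambda)=|H(\Q)\backslash H(\A_f)/(K\cap H(\A_f))|$.
\end{lemma}

\begin{proof}
Send $\lambda'=\gamma^*\lambda=k^*\lambda$, with $\gamma\in G(\Q)$ and $k\in K$, to the double coset of $\gamma k^{-1}$. This depends only on the $\Gamma$-orbit of $\lambda'$. If two polarizations have the same image, we may choose representatives with $\gamma k^{-1}=\gamma_1k_1^{-1}$, and then $\gamma^{-1}\gamma_1\in\Gamma$. By strong approximation every element of $H(\A_f)$ has the form $\gamma k^{-1}$. Then $\gamma^*\lambda=k^*\lambda$ is ample, integral and of degree one.
\end{proof}

For a group $X$ with an anti-involution $\dagger$, let $Y(X)$ be the set of $u=u^\dagger\in X$ modulo the relation $u\sim x^\dagger ux$, $x\in X$. This is the nonabelian $H^1$ of a group of order two.

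\begin{lemma}\label{hensel}
Let $\dagger$ be attached to a principal element of $\NS(A)_p$.
\begin{enumerate}
\item Let $p$ be odd, let $X\subseteq\cO_p^*$ be a closed $\dagger$-stable subgroup, and let $\widetilde X$ be its image modulo the radical of $\cO_p$. Then $Y(X)\to Y(\widetilde X)$ is bijective.
\item Symmetric elements of $K_2$ that are congruent modulo $8\cO_2$ have the same class in $Y(K_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel $X_1$ of $X\to\widetilde X$ is a pro-$p$ group, so squaring is bijective on it. Suppose that $u$ and $uy$ are symmetric, with $y\in X_1$. Then $y$ is fixed by $x\mapsto u^{-1}x^\dagger u$. So is $z=y^{1/2}$, and therefore $z^\dagger uz=uy$. This proves injectivity. If $x\in X$ has symmetric image, then $y=x^{-1}x^\dagger\in X_1$ satisfies $y^\dagger=xy^{-1}x^{-1}$, and so $xy^{1/2}$ is symmetric. This proves surjectivity.

For every $p$, the identity $\nr(\exp x)=\exp(\tr\,x)$ gives
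\begin{equation}\label{exp}
K_p\cap(1+2p\cO_p)=\exp(\fg_p\cap2p\cO_p).
\end{equation}
Thus in (2) the argument for injectivity applies with $z=\exp(\frac12\log y)\in K_2$.
\end{proof}

\section{\bfseries Quaternion orders at the odd primes}\label{odd}

In Sections \ref{odd}--\ref{closed}, $B$ is a totally indefinite quaternion division algebra over $F$, and $R=\cO\cap F$. Thus $\Gamma=\cO^1$ and $K_p=\cO_p^1$.

The Rosati involution of a polarization $\lambda_0$ has the form $x\mapsto\mu_0^{-1}\bar x\mu_0$, where $\mu_0$ is pure and has totally positive norm. The map $\lambda_0u\mapsto\mu_0u$ identifies $\NS(A)\otimes\Q$ with the pure quaternions. Under it,
$$
\alpha^*\nu=\bar\alpha\nu\alpha=\nr(\alpha)\,\alpha^{-1}\nu\alpha ,
$$
and the involution attached to $\nu$ is $x^\dagger=\nu^{-1}\bar x\nu$. Its skew elements are the central multiples of $\nu$. At each real place the cone of pure quaternions of positive norm has two halves, and $\nu$ is ample when it always lies in the same half as $\mu_0$. Conjugation by $\alpha$ exchanges the halves at the places where $\nr(\alpha)<0$.

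Let $p$ be odd, and let $\nu\in\NS(A)_p$ be principal. We have $\cO_p=\prod_{\fp\mid p}\cO_\fp$, where $\fp$ runs over the primes of $R$. Fix $\fp$ and write $\Lambda=\cO_\fp$ and $k=R/\fp$. Let $\widetilde\Lambda$ be the quotient of $\Lambda$ by its radical. The algebra $F_\fp=R_\fp\otimes\Q$ may be a product of several fields. Put $S_\fp=\Lambda\cap F_\fp[\nu]$.

\begin{proposition}\label{local}
Exactly one of the following holds:
\begin{enumerate}
\item[(a)] $\Lambda\simeq\M_2(R_\fp)$;
\item[(b)] $\widetilde\Lambda$ is a quadratic \'etale $k$-algebra, and $\dagger$ induces its conjugation;
\item[(c)] $\widetilde\Lambda$ is commutative, and $\dagger$ acts trivially on it.
\end{enumerate}
In these three cases, respectively,
$$
|Y(\Lambda^1)|=1,\ 2,\ 2\qquad\text{and}\qquad[R_\fp^*:\N S_\fp^*]=1,\ 1,\ 2 .
$$
The algebra $\Lambda/\fp\Lambda$ is semisimple exactly in case (a).
\end{proposition}

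\begin{proof}
Let $W\subseteq R_\fp$ be the ring of Witt vectors of $k$, and let $\Omega$ be an algebraic closure of $W[1/p]$. Then $\Lambda\otimes_W\Omega=\prod_\tau\M_2(\Omega)$, where $\tau$ runs over the $W$-algebra maps $F_\fp\to\Omega$. Let $\rho_\tau$ be the corresponding representations. Reducing a stable lattice of $\rho_\tau$ and semisimplifying, we get a two-dimensional module $V_\tau$ over $\widetilde\Lambda\otimes_k\bar k$. Form a graph whose vertices are the simple modules of this algebra. For each reducible $V_\tau$, draw an edge, possibly a loop, between its two constituents.

This graph is connected. To see it, choose a finite unramified extension $W'/W$ whose residue field splits $\widetilde\Lambda$. A connected component of the graph defines a nonzero central idempotent of $\widetilde\Lambda\otimes_WW'$. Lift it to an idempotent $e\in\Lambda\otimes_WW'$. It acts on each $V_\tau$ as $0$ or $1$, so each $\rho_\tau(e)$ is $0$ or $1$. Hence $e$ is central. The centre $R_\fp\otimes_WW'$ is a local ring, so $e=1$.

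Suppose that some $V_\tau$ is irreducible. It is an isolated vertex, hence the only vertex, and so $\widetilde\Lambda\simeq\M_2(k)$. Lifting matrix units gives (a). The skew part of $\Lambda$ is a direct summand of rank one, so $\dagger$ induces an orthogonal involution of $\M_2(k)$. The symmetric matrices of a given nonzero determinant form a single $\SL_2(k)$-orbit. By Lemma \ref{hensel}, $|Y(\Lambda^1)|=1$.

Suppose that all the $V_\tau$ are reducible. Then every vertex lies on an edge and is a character, so $\widetilde\Lambda$ is commutative. If $\{\psi,\psi'\}$ is the edge of $\tau$, then $\tau\circ\tr$ reduces to $\psi+\psi'$ and $\tau\circ\nr$ reduces to $\psi\psi'$. Since $\dagger$ preserves $\tr$, linear independence of characters shows that it preserves each set $\{\psi,\psi'\}$. If it exchanges two distinct ends of an edge, then every adjacent edge has the same two ends. There are then only two vertices, which is case (b). Otherwise we are in case (c).

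In both cases, each element of $\widetilde\Lambda^*$ lifts to an element of finite order prime to $p$. The norm of such a lift is $1$ as soon as all its reductions are $1$. So the image of $\Lambda^1$ in $\widetilde\Lambda^*$ is
$$
X=\{x:\psi(x)\psi'(x)=1\text{ for every edge }\{\psi,\psi'\}\}.
$$
By connectedness, any one character $\psi$ is injective on $X$. Hence $X$ is cyclic. It contains $-1$, and $\dagger$ acts on it either trivially or by inversion. Accordingly $Y(X)$ is $X/X^2$ or $\{\pm1\}$, and $|Y(\Lambda^1)|=2$ by Lemma \ref{hensel}.

Next, $S_\fp=R_\fp\oplus\Lambda^-$, where $\Lambda^-$ is the skew part. In cases (a) and (b), $\Lambda^-$ contains a unit $z$. Then $R_\fp[z]$ is \'etale over $R_\fp$, and every unit of $R_\fp$ is a norm. In case (c), $\Lambda^-$ lies in the radical, so $\N S_\fp^*=R_\fp^{*2}$.

Finally, a commutative $\widetilde\Lambda$ is the image of a commutative $R_\fp$-subalgebra of $\Lambda$, as one sees by lifting idempotents and roots of unity. If $\widetilde\Lambda$ were also equal to $\Lambda/\fp\Lambda$, Nakayama's lemma would make $\Lambda$ commutative.
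\end{proof}

The alternative does not depend on $\nu$, because two choices give involutions that differ by conjugation by a unit. Suppose that principal elements exist at every $p$. Then $r$ is the number of primes of type (b), and $t=t(A)$ is the number of primes of type (b) or (c).

\section{\bfseries The class number formula}\label{count}

Let $U=\nr(\cO^*)$, and let $P(d)$ be the set of principal polarizations of reduced norm $d$.

\begin{lemma}\label{reduce}
The admissible elements form at most $2^{n-1}$ classes modulo $U^2$, and
$$
\pi_0(A)=\frac1\kappa\sum_{d}|P(d)/\cO^1| ,
$$
the sum being over these classes.
\end{lemma}

\begin{proof}
The quotient of two admissible elements lies in $\nr(\cO_p^*)$ for all $p$. It also lies in $\nr(B^*)=F^*$, by the Hasse--Schilling--Maass theorem. By strong approximation it lies in $U$. The totally positive elements of $U$ form a free abelian group of rank at most $n-1$, which gives the bound.

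A unit $\alpha$ carries $P(d)$ to $P(\nr(\alpha)^2d)$. It remains to see that a unit of norm $-1$ fixes no polarization. If $\bar\alpha\mu\alpha=\mu$ and $\nr(\alpha)=-1$, then $\alpha$ anticommutes with $\mu$. So $\alpha$ is pure and $\alpha^2=1$, which is impossible in a division algebra.
\end{proof}

Fix an admissible $d$. Put $L=F(\sqrt{-d})$ and
$$
\cY(d)=\prod_pP_p(d)/\cO_p^1 .
$$
The choice of a point of $P_p(d)$ identifies the factor at $p$ with $Y(\cO_p^1)$. By Lemma \ref{hensel}, an orbit in $P_2(d)$ is determined by the class modulo $8\NS(A)_2$ of any of its points. So there are at most $8^{3n}$ such orbits. By Proposition \ref{local}, every fibre of $\cY(d)\to P_2(d)/\cO_2^1$ has $2^t$ elements.

\medskip\noindent{\bfseries The sign.}
The field $L$ embeds in $B$ locally everywhere, hence globally. After conjugating by an element whose norm has suitable signs, we obtain an ample $\mu\in\NS(A)\otimes\Q$ of norm $d$. Let $v$ be a finite place of $F$. Every pure $\nu\in B_v$ of norm $d$ can be written as $\alpha^{-1}\mu\alpha$, with $\alpha$ unique up to $L_v^*$. We define
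$$
s_v(\nu)=(\nr(\alpha),-d)_v .
$$
Two such elements are conjugate under $B_v^1$ if and only if they have the same sign. For almost all $p$ the set $P_p(d)$ is the orbit of $\mu$. So $s=\prod_{v<\infty}s_v$ is a well defined function on $\cY(d)$.

For $\nu\in P_2(d)$, let $\sigma(\nu)$ be the mean of $s$ on the fibre over $\nu$. Explicitly,
$$
\sigma(\nu)=\prod_{v\mid2}s_v(\nu)\prod_{\fp\nmid2}\sigma_\fp\in\{0,\pm1\},
$$
where $\sigma_\fp$ is the mean of $\prod_{v\mid\fp}s_v$ on the one or two orbits found in Proposition \ref{local}. By Hilbert reciprocity, $s$ and $\sigma$ do not depend on $\mu$.

\medskip\noindent{\bfseries The order.}
To $(\nu_p)\in\cY(d)$ we attach the order $S$ of $L$ with completions
$$
S_p=\{a+b\sqrt{-d}:a,b\in F_p,\ a+b\nu_p\in\cO_p\}.
$$
It is stable under conjugation, which is induced by $\dagger$, and $S\cap F=R$. For odd $p$ the condition says that $a$ and $b\nu_p$ both lie in $\cO_p$. This does not depend on $\nu_p$, since $P_p(d)\subseteq\nu_p\cO_p^*$. Hence $S$ depends only on $\nu=\nu_2$, and we denote it by $S_\nu$.

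\begin{lemma}\label{sign}
The genera in $P(d)$ correspond bijectively to the elements of $\cY(d)$ with $s=1$.
\end{lemma}

\begin{proof}
An element of $P(d)$ has the form $\alpha^{-1}\mu\alpha$ with $\alpha\in B^*$ of totally positive norm. So it has $s=1$ by Hilbert reciprocity. Two elements with the same image in $\cY(d)$ are conjugate by an element whose reduced norm is a local norm from $L$ everywhere. By Hasse's norm theorem they are conjugate under $B^1$, and so they lie in one genus.

Conversely, let $(\nu_p)$ have $s=1$. There is a totally positive $a$ with $(a,-d)_v=s_v(\nu_p)$ for all $p$ and all $v\mid p$ \cite[71:19]{OM}. Write $a=\nr(\alpha)$. Then $\mu'=\alpha^{-1}\mu\alpha$ is ample and is $B_p^1$-conjugate to $\nu_p$ for all $p$. For almost all $p$ it already lies in the single orbit $P_p(d)$. By strong approximation, some $B^1$-conjugate of $\mu'$ lies in the orbit of $\nu_p$ for every $p$. This conjugate belongs to $P(d)$.
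\end{proof}

Below, a hat denotes tensor product with $\hat\Z$. The next lemma is the usual computation of the class number of a norm one torus, carried out for arbitrary orders.

\begin{lemma}\label{torus}
Let $S$ be an order of $L$, stable under conjugation, with $S\cap F=R$. Then
$$
|\hat L^1/L^1\hat S^1|=\frac{2\,[R_+^*:\N S^*]\,h(S)}{[\hat R^*:\N\hat S^*]\,h_+(R)} .
$$
\end{lemma}

\begin{proof}
Put $V=R_+^*\cap\N\hat S^*$. Class field theory gives $\N L^*=F_+^*\cap\N\hat L^*$ and $[\hat F^*:F_+^*\N\hat L^*]=2$. Hence there is an exact sequence
$$
1\to V/\N S^*\to\hat L^1/L^1\hat S^1\to\hat L^*/L^*\hat S^*
\xrightarrow{\ \N\ }\hat F^*/F_+^*\N\hat S^*\to\{\pm1\}\to1 .
$$
The first map sends $\N x=\N y$, with $x\in L^*$ and $y\in\hat S^*$, to $x/y$. The third group has order $h(S)$. The fourth has order $h_+(R)[\hat R^*:\N\hat S^*]/[R_+^*:V]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
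By Lemma \ref{sign}, there are $2^{t-1}(1+\sigma(\nu))$ genera in $P(d)$ whose orbit at $2$ is that of $\nu$. By Lemma \ref{genus}, each consists of $|\hat L^1/L^1\hat S_\nu^1|$ orbits of $\cO^1$. By Proposition \ref{local},
$$
[\hat R^*:\N\hat S_\nu^*]=2^{t-r}[R_2^*:\N S_{\nu,2}^*].
$$
Lemmas \ref{reduce} and \ref{torus} now give part (1), and with it the first assertion of (2).

The terms $\sigma(\nu)$ cancel whenever $\cY(d)$ has a permutation that preserves the order $S$ and reverses $s$. Consider $(\nu_p)\mapsto(-\nu_p)$, which preserves $S$. Take $j\in B^*$ anticommuting with $\mu$. The permutation multiplies $s$ by $\prod_{v<\infty}(\nr(j),-d)_v$. Since $B$ is totally indefinite, $\nr(j)$ is totally negative, and so this product is $(-1)^n$. This settles the case of odd $n$.
\end{proof}

\section{\bfseries Hereditary orders and abelian surfaces}\label{closed}

We use two of Eichler's local embedding numbers \cite[II.3]{Vi}. Every quadratic $R_{F,v}$-order has exactly one conjugacy class of optimal embeddings in $\M_2(R_{F,v})$. The ring of integers of a ramified quadratic extension has exactly one in any hereditary order.

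\begin{proof}[Proof of Theorem \ref{hered}]
Let $\mathfrak D$ be the two-sided ideal of $\cO$ with $\mathfrak D^2=\cD\cO$. By \cite[Theorem 2.2 and Proposition 3.1]{Ro}, we may take $\NS(A)$ to be the set of pure quaternions in $\fc^{-1}\mathfrak D^{-1}$, with
$$
\deg\nu=\N_{F/\Q}(\fc^2\cD\,\nr(\nu))^2 .
$$
So an admissible element has the form $d=1/D$, with $D$ a totally positive generator of $\fc^2\cD$.

Fix such a $D$ and put $S_0=R_F+\fc^{-1}\sqrt{-D}$. A pure element of $\cO_v$ whose norm generates $\cD_v$ is a generator of $\mathfrak D_v$. Hence $\sqrt{-D}\mapsto\nu^{-1}$ identifies $P_p(d)$ with the set of embeddings of $S_{0,p}$ in $\cO_p$. For $v\mid\cD$, the ring $S_{0,v}$ is the ring of integers of a ramified extension.

It follows that $d$ is admissible, and that the $S_\nu$ are precisely the orders containing $S_0$. (These agree with $S_0$ at the odd primes.) Each such $S$ comes from one $\cO_2^*$-conjugacy class, and this class splits into $[R_2^*:\N S_2^*]$ orbits of $\cO_2^1$. We have $\kappa=2$, since $\nr(\cO^*)=R_F^*$. The odd primes dividing $\cD$ are of type (c), so $r=0$.

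Choose $v\mid\cD$. Some unit of $\cO_v$ has a reduced norm that is not a norm from $L_v$. Conjugation by it preserves $S$ and reverses $s$, so the terms $\sigma(\nu)$ cancel. Therefore
$$
\pi_0(A)=\frac1{2h_+(F)}\sum_D\sum_{S\supseteq S_0}[R_+^*:\N S^*]\,h(S).
$$

As $v(D)$ is odd, $L$ is not generated over $F$ by the square root of a unit. In particular $\sqrt{-1}\notin L$. For $\eta\in S^*$ the quotient $\eta/\bar\eta$ is a root of unity, so some odd power $\eta_1$ of $\eta$ satisfies $\bar\eta_1=\pm\eta_1$. The minus sign is excluded, since $\eta_1$ would then be such a square root. Thus $\N\eta$ is a square. We conclude that $[R_+^*:\N S^*]=[R_+^*:R^{*2}]=h_+(F)/h(F)$.
\end{proof}

\begin{remark}\label{correction}
Theorem 3.2 and Proposition 6.2 of \cite{Ro} state that $\fc$ and $\cD$ must each be principal. This is not necessary. Take $F=\Q(\sqrt{10})$, which has $h=h_+=2$, a maximal order with $\cD=3R_F$, and $I$ such that $\fc$ is not principal. Then $\fc^2\cD$ has a totally positive generator, and $A$ is principally polarizable. The reason is that the normalizer of $\cO$ contains generators of ideals $\mathfrak a\cO$ with $\mathfrak a$ not principal. Theorem 1.1 of \cite{Ro} is not affected.
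\end{remark}

Let now $A$ be a surface as in Theorem \ref{surf}. Then $F=\Q$ and $B$ is indefinite. The next lemma is a local form of a theorem of Runge \cite{Ru}.

\begin{lemma}\label{runge}
Let $\nu\in\NS(A)_p$ be principal, and let $1,x,y$ be a basis of the module $\cO_p^+$ of symmetric elements. Then $1,x,y,xy$ is a basis of $\cO_p$.
\end{lemma}

\begin{proof}
Otherwise $xy\in\cO_p^++p\cO_p$. Let $E$ be the symplectic form that $\nu$ defines on $V=H_1(A,\Z)\otimes\bar\F_p$. The space $\cO_p^+\otimes\bar\F_p$ embeds in $\End(V)$, and $E(\cdot,z\,\cdot)$ is alternating for each of its elements $z$. So for every $w\in V$ the vectors $w,xw,yw$ span an isotropic subspace, and they are linearly dependent. Thus $V$ is covered by the kernels of the nonzero $z$ on the conic $\nr(z)=0$. These kernels have dimension at most $2$, so their union has dimension at most $3$. But $\dim V=4$.
\end{proof}

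\begin{proof}[Proof of Theorem \ref{surf}]
The intersection form is $(\nu\cdot\nu)=2\,\nr(\nu)/d$ for some rational $d>0$, and $\deg\nu=(\nu\cdot\nu)^2/4$. So only this $d$ can be admissible, and the first assertion follows from Theorem \ref{main}(2).

Fix a principal polarization, and identify $\NS(A)$ with $\cO^+=\langle1,x,y\rangle$. The intersection pairing becomes $\tr(z\bar z')$. By Lemma \ref{runge}, $\cO$ is generated by symmetric elements, so $r=0$. The element $\xi=xy-yx$ is skew, and the usual formula for the reduced discriminant gives $D=|\tr(\xi\,\overline{xy})|=\nr(\xi)$. For odd $p$ we get $S_p=\Z_p[\xi]=\Z_p[\sqrt{-D}]$.

Each $\cO_2^*$-conjugacy class in $P_2(d)$ splits into $[\nr(\cO_2^*):\N S_2^*]$ orbits of $\cO_2^1$. Hence
$$
\pi_0(A)=\frac1{\iota\kappa}\sum_{\nu\in P_2(d)/\cO_2^*}h(S_\nu).
$$
If $D$ is odd, then $\cO_2=\M_2(\Z_2)$ and $\iota=1$. Up to a scalar, $P_2(d)$ is the set of all pure elements of $\cO_2$ of norm $D$. Each order containing $\Z[\sqrt{-D}]$ therefore occurs once, as required.

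Let $D$ be even. Identify $P_2(d)$ with the $2$-adic surface $X=\{u\in\cO_2^+:\nr(u)=1\}$. Give $X$ the measure for which the tangent lattices cut out by $\cO_2^+$ have volume one. It is invariant under $\cO_2^*$. At $u=1$ the tangent lattice is $T=\{z\in\cO_2^+:\tr\,z=0\}$. The orbit map has differential $\phi(z)=z+z^\dagger-\tr\,z$, whose kernel on $\cO_2$ is $S_2$. So the orbit of $1$ has volume
\begin{equation}\label{orbit}
\frac{\vol(\cO_2^*)}{[T:\phi(\cO_2)]\,\vol(S_2^*)},
\end{equation}
where $\cO_2$ and $S_2$ have volume one. The same holds at any other point of $X$, with the involution attached to that point.

\emph{Suppose that all intersection numbers are even.} At any base point we may take $\tr\,x=\tr\,y=0$, and then $\tr(xy)$ is even. All traces in $\cO_2$ are even, so $\nr$ modulo $2$ is a ring homomorphism, and both unit groups have volume $1/2$. We have
$$
\phi(x)=2x,\qquad\phi(y)=2y,\qquad\phi(xy)=0 .
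$$
Thus $S_2=\Z_2[xy]$, which has discriminant $\xi^2$. So every $S_\nu$ is the order of discriminant $-D$, and every orbit has volume $1/4$. By Hensel's lemma, a class $u+4\cO_2^+$ meets $X$ exactly when $\nr(u)\equiv1\bmod8$, and the intersection then has volume $1/16$. Hence there are $m/4$ orbits.

\emph{Suppose that some intersection number is odd.} If $x$ and $y$ could be chosen pure, then $-D=\tr(xy)^2-4\,\nr(xy)$ would force $\tr(xy)$, and with it all intersection numbers, to be even. So we may take $\tr\,x=1$ and $\tr\,y=0$. Then
$$
\phi(x)=2x-1,\qquad\phi(y)=2y,\qquad\phi(xy)=y .
$$
Hence $\phi(\cO_2)=T$ and $S_2=\Z_2[2xy-y]=\Z_2[\xi]$, whose units have volume $1/2$. The ring $\Z_2[x]$ is \'etale, so $\iota=1$. Since $\cO_2\not\simeq\M_2(\Z_2)$, its quotient by the radical has dimension at most two and equals $\F_2[x]$.

Put $e=|\F_2[x]^*|$. By \eqref{orbit}, the orbit of $1$ has volume $e/2$. On $\cO_2^+/2\cO_2^+$ the form $\nr$ is the pull-back of the norm form of $\F_2[x]$. So $X$ has $2e$ points modulo $2$, all of them smooth, and its volume is also $e/2$. There is therefore a single orbit, and its order has discriminant $-4D$.
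\end{proof}

\noindent{\bfseries Example.} Let the intersection form of $A$ be $\mathrm{diag}(2,-6,-6)$. Then $x^2=y^2=3$ and $xy=-yx$, so $\cO$ has index $6$ in a maximal order of discriminant $6$. We find $D=36$, $m=12$ and $\iota=\kappa=1$. Thus $\pi_0(A)=3h(-36)=6$, and $A$ is the Jacobian of exactly six curves of genus $2$.

\section{\bfseries The size of a genus}

We return to an arbitrary principally polarized $(A,\lambda)$ of dimension $g$, with the notation of Section \ref{genera}. From now on, implied constants and the word ``bounded'' refer to dependence on $g$ and $\varepsilon$ only. Recall that $\dim B\le4g^2$.

The lattice of the introduction is $\fh=\cO\cap\mathrm{Lie}(H)$, and $-\Tr(xy)$ is positive definite on it. We write $\delta(\lambda)$ for its discriminant.

\begin{lemma}\label{indep}
Any two principal polarizations of $A$ satisfy $\delta(\lambda)\asymp\delta(\lambda')$.
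\end{lemma}

\begin{proof}
Write $\lambda'=\lambda u$, and let $\cO^-$ be the skew part of $\cO$ for $\lambda$. The skew part for $\lambda'$ is $\cO^-u$. Let $w\in B\otimes\R$ be the positive square root of $u$. Conjugation by $w$ preserves the trace form and carries $\cO^-u$ to $w\cO^-w$. On the skew part of each simple factor $B_i$ of $B$, tensored with $\R$, the map $x\mapsto wxw$ has absolute determinant a power of $|\N_{B_i/\Q}(u)|=1$. So $\cO^-$ and $\cO^-u$ have the same covolume.

Let $\mathrm{pr}$ be the projection of $B$ onto $\fg^\perp$, which is the sum of the centre and the totally definite quaternion factors. All Rosati involutions agree on $\fg^\perp$. We have
$$
\mathrm{covol}(\cO^-)=\delta(\lambda)^{1/2}\,\mathrm{covol}(\mathrm{pr}(\cO^-)),\qquad
2(\mathrm{pr}\,\cO)^-\subseteq\mathrm{pr}(\cO^-)\subseteq(\mathrm{pr}\,\cO)^- .
$$
The lattice $(\mathrm{pr}\,\cO)^-$ does not depend on $\lambda$, and the lemma follows.
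\end{proof}

Adelic volumes have been compared with discriminants for tori in \cite{ELMV}, and up to unspecified exponents for semisimple groups in \cite{EMMV}. We need the exact exponent, uniformly in the order. It comes from the smoothness of the natural integral model of $H$ at all primes beyond a bound that depends only on $g$.

\begin{proposition}\label{size}
$\delta^{1/2-\varepsilon}\ll h(\lambda)\ll\delta^{1/2+\varepsilon}$, where $\delta=\delta(\lambda)$.
\end{proposition}

\begin{proof}
Let $\ell=\dim H$, which we may assume positive. Use the local measures given by the invariant $\ell$-form that takes the value $1$ on a basis of $\fh$. Let $v_p$ be the volume of $K_p\cap H(\Q_p)$.

The only factors of $H$ that are not semisimple are norm one tori of CM extensions $L_i/F_i$. Put $L(s)=\prod_i\zeta_{L_i}(s)/\zeta_{F_i}(s)$, with Euler factors $L_p(s)$. Each factor of $H$ has Tamagawa number $1$ or $2$ (see \cite[\S5.3]{PR} and \cite{Ko}). Arithmetic subgroups of $H(\Q)$ are finite, and have bounded order by Minkowski's theorem. So Lemma \ref{genus} gives
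$$
h(\lambda)\asymp\frac{L(1)}{\vol(H(\R))}\prod_p\bigl(L_p(1)v_p\bigr)^{-1}.
$$
There are finitely many possibilities for $(B\otimes\R,\dagger,G_\R)$, and hence for the Riemannian volume of $H(\R)$. Thus $\vol(H(\R))\asymp\delta^{-1/2}$. For the same reason the degree of $H$, as a subvariety of the affine space $B$, is at most some $c=c(g)\geq 2$.

\emph{The primes $p\le c$.} By \eqref{exp}, the points of $K_p\cap H(\Q_p)$ congruent to $1$ modulo $2p$ form the group $\exp(2p\fh_p)$. Its volume is $|2p|_p^\ell$, and its index is at most $|\cO_p/2p\cO_p|$. So $v_p\asymp1$.

\emph{The primes $p>c$.} Let $\cH$ be the schematic closure of $H$ in the unit group scheme of $\cO_p$. It is a flat affine group scheme over $\Z_p$, with $\cH(\Z_p)=K_p\cap H(\Q_p)$. It is open in the closure of $H$ in the projective completion of the affine space $\cO_p$. This last closure is flat, so its special fibre has dimension $\ell$ and degree at most $c$. Hence the multiplicities of the components of $\cH_{\bar\F_p}$ add up to at most $c$.

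The completed local ring of $\cH_{\bar\F_p}$ at the identity has the form
$$
\bar\F_p[[x_1,\dots,x_\ell,y_1,\dots,y_j]]/(y_1^{p^{a_1}},\dots,y_j^{p^{a_j}}),
$$
as for any algebraic group scheme over a perfect field \cite[III, \S3, no.~6]{DG}. So the multiplicities are powers of $p$, and they must be $1$. Thus $\cH$ is smooth, and its special fibre has at most $c$ components.

The Lie algebra of $\cH$ is a direct summand of $\cO_p$, so it equals $\fh_p$. Therefore $v_p=p^{-\ell}|\cH(\F_p)|$. A smooth connected affine group of dimension $\ell$ over $\F_p$ has between $(p-1)^\ell$ and $(p+1)^\ell$ points \cite[Lemma 3.5]{No}. Again $v_p\asymp1$.

\emph{The primes $p>c$ with $p\nmid\delta$.} The unipotent radical of $\cH^0_{\bar\F_p}$ acts trivially on the composition factors of $\cO\otimes\bar\F_p$. Its Lie algebra therefore lies in the kernel of the trace form on $\fh\otimes\bar\F_p$, which is zero. So $\cH^0_{\bar\F_p}$ is reductive.

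If a smooth affine group scheme over $\Z_p$ has connected generic fibre, and its special fibre has reductive identity component, then the special fibre is connected \cite{PY}. Hence $\cH$ is a reductive group scheme. It follows that $p$ is unramified in each $L_i$. The formula for the order of a finite reductive group gives $L_p(1)v_p=1+O(p^{-2})$.

Altogether $h(\lambda)=\delta^{1/2}L(1)\exp(O(1+\omega(\delta)))$. The fields $L_i$ have bounded degree and are unramified outside $c!\,\delta$, so their discriminants are $\ll\delta^{O(1)}$. The Brauer--Siegel theorem gives $\delta^{-\varepsilon}\ll L(1)\ll\delta^\varepsilon$. Since $\omega(\delta)=o(\log\delta)$, the proof is complete.
\end{proof}

\section{\bfseries The order of magnitude of $\pi_0(A)$}

Let $\Pi_\lambda$ be the set of principal polarizations $\lambda u$ with $u\in\Gamma$. It is a union of genera, and we denote their number by $\gamma(\lambda)$.

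\begin{lemma}\label{compare}
$\pi_0(A)\asymp\max_\lambda|\Pi_\lambda/\Gamma|$.
\end{lemma}

\begin{proof}
The abelian group $U=\nr(\cO^*)$ has a bounded number of generators, and $\dagger$ acts on it as complex conjugation. Fix a principal polarization $\lambda_0$, and attach to $\lambda_0u$ the $\dagger$-invariant element $\nr(u)\in U$. An automorphism $\alpha$ multiplies it by $\nr(\alpha)\nr(\alpha)^\dagger$. The invariants of $U$ modulo such products form a group killed by $2$, which has bounded order.

If $\lambda$ and $\lambda u$ give the same element of $U$, then $\nr(u)=1$. In a totally definite quaternion factor, $u$ is a totally positive scalar of square $1$. So $u\in\Gamma$. Hence a bounded number of the sets $\Pi_\lambda$ suffices to meet every isomorphism class.

Suppose that $\alpha\in\cO^*$ carries one element of $\Pi_\lambda$ to another. Then $\nr(\alpha)\nr(\alpha)^\dagger=1$, so $\nr(\alpha)$ is a root of unity. The components of $\alpha$ in the totally definite quaternion factors have norm one, and so lie in finite groups of bounded order. Thus $\alpha$ lies in a bounded number of cosets of $\Gamma$, and each isomorphism class meets $\Pi_\lambda$ in a bounded number of $\Gamma$-orbits.
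\end{proof}

\begin{lemma}\label{genera-bound}
The genera in $\Pi_\lambda$ inject into $\prod_{p\mid2\Delta}Y(K_p)$. Moreover $|Y(K_p)|$ is bounded independently of $p$.
\end{lemma}

\begin{proof}
If $\lambda u\in\Pi_\lambda$, the positive square root of $u$ lies in $G(\R)$. So all elements of $\Pi_\lambda$ are equivalent under $G(\R)$. If two of them are also equivalent under every $K_p$, their transporter in $G$ is an everywhere locally trivial torsor under the stabilizer of one of them. The Hasse principle holds for torsors under special orthogonal, symplectic and special unitary groups (\cite{Kn2}, \cite[Chapter 6]{PR}; for the tori it is Hasse's norm theorem). So the two polarizations lie in one genus.

Let $p\nmid2\Delta$. Then $\cO_p$ is a product of matrix rings over unramified rings. Unimodular symmetric, hermitian or alternating forms over such a ring are classified by rank and determinant. Hence $u=x^\dagger x$ with $x\in\cO_p^*$, and we may take $x=1$ in the totally definite quaternion factors. In the symmetric and hermitian factors, including split hermitian ones, we arrange $\nr(x)=1$ by composing with a diagonal isometry. In the alternating factors $\nr(x)=1$ holds already, because $x$ differs from a solution in $G(\bar\Q_p)$ by a symplectic transformation. So the class of $u$ in $Y(K_p)$ is trivial. This proves the first assertion.

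By Lemma \ref{hensel}, $|Y(K_2)|\le8^{\dim B}$, and $Y(K_p)=Y(\widetilde K_p)$ for odd $p$. Let an element $\theta$ of order two act on $\widetilde K_p$ by $x\mapsto(x^\dagger)^{-1}$. Then $u\mapsto\theta u$ embeds $Y(\widetilde K_p)$ in the set of conjugacy classes of involutions of $\widetilde K_p\rtimes\langle\theta\rangle$. This group has a faithful representation over $\F_p$ of dimension $b\le2\dim B$.

Every involution is conjugate into a fixed Sylow $2$-subgroup. As $p$ is odd, this subgroup is monomial over $\bar\F_p$. So it has a diagonal normal subgroup $T$ of index at most $b!$. If $w$ is an involution, the elements of square one in $Tw$ form at most $|H^1(\langle w\rangle,T)|\le2^b$ classes under $T$. Hence $|Y(K_p)|\le2^b\,b!$.
\end{proof}

\begin{lemma}\label{disc}
If $B$ is a division algebra of Schur index $q\ge3$, then $\Delta\ll\delta^{O(1)}$.
\end{lemma}

\begin{proof}
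By Albert's classification the centre is a CM field, say of degree $2n$. The Lie algebra $\fh\otimes\C=\mathfrak{sl}_q^{\,n}$ acts on the $2n$ simple modules of $B\otimes\C$ through the standard representations of its factors and their duals. For $q\ge3$ these are irreducible and pairwise non-isomorphic. So $\fh$ generates the algebra $B$.

The norm $\Tr(xx^\dagger)^{1/2}$ is submultiplicative, and it is at least $1$ on $\cO\setminus\{0\}$. By Minkowski's second theorem, $\fh$ contains a basis of $\fh\otimes\Q$ whose vectors have norm $\ll\delta^{1/2}$. Monomials of length at most $\dim B$ in these vectors span $B$. So $\cO$ has a sublattice of full rank and of discriminant $\ll\delta^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
Put $\gamma=\max_\lambda\gamma(\lambda)$. Lemma \ref{indep}, Proposition \ref{size} and Lemma \ref{compare} give
$$
\gamma\,\delta^{1/2-\varepsilon}\ll\pi_0(A)\ll\gamma\,\delta^{1/2+\varepsilon}.
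$$
By Lemma \ref{genera-bound}, $1\le\gamma\ll C^{\omega(\Delta)}$. This is part (1).

Let $A$ be simple. If $B$ is a field or a totally definite quaternion algebra, then $G=1$, and $\pi_0(A)\ll1$ by Lemma \ref{compare}. In the other cases it suffices to show, for every $\lambda$ and with $\delta=\delta(\lambda)$, that
\begin{equation}\label{goal}
2^t\delta^{-\varepsilon}\ll\gamma(\lambda)\ll2^t\delta^\varepsilon .
\end{equation}

If $B$ is a totally indefinite quaternion algebra, then $\Pi_\lambda=P(d)$ for $d=\nr(\lambda)$. By Section \ref{count}, $\gamma(\lambda)=2^{t-1}\sum_\nu(1+\sigma(\nu))$. The sum is a bounded positive integer, so \eqref{goal} holds.

If the Schur index is at least $3$, note that the primes counted by $t$ divide $\Delta$. So both $2^t$ and $\gamma(\lambda)$ are at most $\exp(O(1+\omega(\Delta)))$. By Lemma \ref{disc} this is $\ll\delta^\varepsilon$, and \eqref{goal} holds again.

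There remains the case of a quaternion algebra $B$ over a CM field $Z$, with maximal real subfield $F$. Here $H$ is a special unitary group, so it is simply connected. There are no alternating factors, so the proof of Lemma \ref{genera-bound} shows that $Y(K_p)$ is trivial for $p\nmid2\Delta$. Let symmetric elements $u_p\in K_p$ be given, almost all equal to $1$. The equation $x^\dagger x=u_p$ defines an $H$-torsor in $G$ over $\Q_p$. Torsors under simply connected groups over $\Q_p$ are trivial \cite[Theorem 6.4]{PR}, so there is a solution $x_p\in G(\Q_p)$, which we take to be $1$ when $u_p=1$. By strong approximation, some $x\in G(\Q)$ lies in every $x_pK_p$. Then $x^*\lambda\in\Pi_\lambda$ has the prescribed local classes. Therefore
$$
\gamma(\lambda)=\prod_p|Y(K_p)| .
$$

The primes dividing $c!\,\delta$ contribute a factor $\ll\delta^\varepsilon$ both to this product and to $2^t$. Let $p$ be any other prime. Extending scalars to $\R$ shows that $Q=F\oplus(\fh\otimes\Q)$ is a quaternion algebra over $F$, that $B=Q\otimes_FZ$, and that $H=Q^1$. The involution $\dagger$ restricts to the canonical involution of $Q$.

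We saw in Proposition \ref{size} that $\cH$ is reductive over $\Z_p$. So $F$ and $Q$ are unramified at $p$, and $\cH(\Z_p)=\SL_2(R_{F,p})$ for a suitable isomorphism $Q_p\simeq\M_2(F_p)$. This group spans $\M_2(R_{F,p})$ over $\Z_p$. Hence $R_p=R_{F,p}$, and for $\fp\mid p$ we have $\cO_\fp=\M_2(R_\fp[\sqrt a])$ for some $a\in R_\fp$.

If $a$ is a unit, then $\cO/\fp\cO$ is semisimple with a unitary involution, and $\fp$ contributes one class to $Y(K_p)$. Otherwise $\cO/\fp\cO$ is not semisimple, and the corresponding factor of $\widetilde K_p$ is $\SL_2(R/\fp)$ with $x^\dagger=x^{-1}$. Its symmetric elements are $\pm1$, so $\fp$ contributes two classes. This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{finite}]
By Theorem \ref{growth} and Lemma \ref{disc}, $\Delta$ is bounded in terms of $g$ and $N$. The positive definite integral form $\Tr(xy^\dagger)$ on $\cO$ has discriminant $\Delta$. So $\cO$ has a basis whose norms, and hence whose structure constants, are bounded in terms of $g$ and $N$.

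Over $\C$, the dimension over $\Q$ of the division algebra $B$ divides $2g$. If $g$ is odd, the Schur index of $B$ is therefore odd.
\end{proof}

\begin{thebibliography}{EMMV}

\bibitem[DG]{DG} M. Demazure, P. Gabriel, \emph{Groupes alg\'ebriques I}, Masson, 1970.

\bibitem[ELMV]{ELMV} M. Einsiedler, E. Lindenstrauss, P. Michel, A. Venkatesh, Distribution of periodic torus orbits and Duke's theorem for cubic fields, Ann. of Math. 173 (2011).

\bibitem[EMMV]{EMMV} M. Einsiedler, G. Margulis, A. Mohammadi, A. Venkatesh, Effective equidistribution and property $(\tau)$, J. Amer. Math. Soc. 33 (2020).

\bibitem[GY]{GY} J.-W. Guo, Y. Yang, Class number relations arising from intersections of Shimura curves and Humbert surfaces, arXiv:1903.07225.

\bibitem[Ha]{Ha} T. Hayashida, A class number associated with the product of an elliptic curve with itself, J. Math. Soc. Japan 20 (1968).

\bibitem[Ho]{Ho} E. W. Howe, Variations in the distribution of principally polarized abelian varieties among isogeny classes, Ann. H. Lebesgue 5 (2022), 677--702.

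\bibitem[IKO]{IKO} T. Ibukiyama, T. Katsura, F. Oort, Supersingular curves of genus two and class numbers, Compositio Math. 57 (1986), 127--152.

\bibitem[KK]{KK} E. Kani, H. Kir, The number of curves of genus 2 with a given refined Humbert invariant, arXiv:2608.24122.

\bibitem[Kn1]{Kn1} M. Kneser, Darstellungsma{\ss}e indefiniter quadratischer Formen, Math. Z. 77 (1961).

\bibitem[Kn2]{Kn2} M. Kneser, \emph{Lectures on Galois cohomology of classical groups}, Tata Institute, 1969.

\bibitem[Ko]{Ko} R. Kottwitz, Tamagawa numbers, Ann. of Math. 127 (1988).

\bibitem[La]{La} H. Lange, Abelian varieties with several principal polarizations, Duke Math. J. 55 (1987).

\bibitem[LY]{LY} Y.-H. Lin, Y. Yang, Quaternionic loci in Siegel's modular threefold, arXiv:1807.00466.

\bibitem[LT]{LT} M. Lipnowski, J. Tsimerman, How large is $A_g(\F_q)$?, arXiv:1511.02212.

\bibitem[Mu]{Mu} D. Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

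\bibitem[NN]{NN} M. S. Narasimhan, M. V. Nori, Polarisations on an abelian variety, Proc. Indian Acad. Sci. Math. Sci. 90 (1981).

\bibitem[No]{No} M. V. Nori, On subgroups of $\mathrm{GL}_n(\F_p)$, Invent. Math. 88 (1987).

\bibitem[OM]{OM} O. T. O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.

\bibitem[PR]{PR} V. Platonov, A. Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem[PY]{PY} G. Prasad, J.-K. Yu, On quasi-reductive group schemes, J. Algebraic Geom. 15 (2006), 507--549.

\bibitem[Ro]{Ro} V. Rotger, Quaternions, polarizations and class numbers, arXiv:math/0211120. Statements are cited from the arXiv text.

\bibitem[Ru]{Ru} B. Runge, Endomorphism rings of abelian surfaces and projective models of their moduli spaces, Tohoku Math. J. 51 (1999), 283--303.

\bibitem[Vi]{Vi} M.-F. Vign\'eras, \emph{Arithm\'etique des alg\`ebres de quaternions}, Lecture Notes in Math. 800, Springer, 1980.

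\bibitem[XY]{XY} J. Xue, C.-F. Yu, Optimal spinor selectivity for quaternion orders, arXiv:2207.12736.

\bibitem[Yu]{Yu} C.-F. Yu, Simple mass formulas on Shimura varieties of PEL-type, arXiv:math/0603451.

\end{thebibliography}

\end{document}
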